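# Unramified towers of Beauville structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stix and Vdovina proved that every Beauville structure on a finite $p$-group lies in an infinite tower of Beauville $p$-groups in which the first half of the signature is constant. We prove that for $p\ge5$ the whole signature can be kept constant, so that the associated tower of surfaces is étale. We show that this fails in general for $p=3$, and we prove it for most signatures when $p=2,3$. Finally, we remove the $p$-group hypothesis: every Beauville structure on any finite group lies in an infinite tower of constant signature.

## 1. Introduction

A *generating triple* of a group is a triple $(x,y,z)$ of elements that generate it and satisfy $xyz=1$. An (unmixed) *Beauville structure* on a finite group $G\ne1$ is a pair of generating triples $(x,y,z;a,b,c)$ such that no non-trivial power of $x$, $y$ or $z$ is conjugate to a power of $a$, $b$ or $c$. Its *signature* $\sigma=(n_1,n_2,n_3;n_4,n_5,n_6)$ lists the orders of the six elements. The triples define $G$-covers $C_1,C_2\to\mathbb P^1$, and $(C_1\times C_2)/G$ is the associated Beauville surface.

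A *lift* of the structure is a finite group $\tilde G$ with a Beauville structure, together with an epimorphism $\tilde G\to G$ carrying that structure to the given one. The lift is *proper* if $|\tilde G|>|G|$, and *unramified* if the two signatures agree. An unramified lift induces an étale cover of Beauville surfaces of degree $|\tilde G|/|G|$. A *tower* is an infinite sequence $G=G_0\leftarrow G_1\leftarrow\cdots$ of proper lifts. It is *unramified* if every step is.

### Previous results

Stix and Vdovina [SV, Theorem 2] proved that every Beauville structure on a finite $p$-group lies in a tower of $p$-groups in which $(n_1,n_2,n_3)$ is constant. Their construction gives no bound on the other three orders. To my knowledge, this is still the best lifting theorem that applies to an arbitrary Beauville $p$-group.

Later work produced particular infinite families: quotients of the Nottingham group [FG], of free groups and free products [G], and of periodic GGS-groups [GU]. The last family has bounded signature, but concerns special groups only. For $p\ge5$, Fernández-Alcober, Gül and Vannacci [FGV] showed that there are at least $p^{n^2/4+o(n^2)}$ Beauville groups of order $p^n$. Their count prescribes neither the signature nor a given Beauville quotient.

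### New results

**Theorem A.** *Let $G$ be a finite $p$-group with a Beauville structure of signature $\sigma$. Assume one of the following:*

1. *$p\ge5$;*
2. *$p=3$, and at most two entries of $\sigma$ equal $3$;*
3. *$p=2$, and if exactly one entry of $\sigma$ equals $2$, then no entry equals $4$;*
4. *$\sum_{i=1}^6 1/n_i\le1$.*

*Then the structure lies in an unramified tower with $|G_n|=p^n|G|$ for all $n$.*

*In cases 1 and 2, for infinitely many $n$ it has unramified lifts to at least $p^{n^2/50}$ pairwise non-isomorphic groups of order $p^n$.*

*With no assumption on $p$ or $\sigma$, the structure lies in a tower of $p$-groups in which $(n_1,n_2,n_3)$ is constant and every step except possibly the first is unramified.*

The exponent $n^2/50$ is optimal up to the constant. Indeed, Jaikin-Zapirain showed that there are at most $p^{n^2/2+o(n^2)}$ two-generator groups of order $p^n$ (see [FGV, §1]).

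The first assertion of Theorem A needs some restriction at small primes.

**Theorem B.** *For all $j,k\ge2$ there is a finite $3$-group with a Beauville structure of signature $(3,3,3^j;3,3,3^k)$ that has no proper unramified lift to a $3$-group.*

If the groups in the tower need not be $p$-groups, there is no exception at all.

**Theorem C.** *Let $G$ be any finite group with a Beauville structure, and let $T$ be any non-abelian finite simple group. Then the structure has an unramified lift to the regular wreath product $T\wr G=T^{|G|}\rtimes G$.*

*Hence every Beauville structure lies in an unramified tower, and every unmixed Beauville surface has an infinite tower of finite étale covers by Beauville surfaces.*

I do not decide whether unramified towers of $p$-groups always exist in the two remaining cases with $\sum1/n_i>1$. These are $p=3$ with exactly three entries $3$, and $p=2$ with exactly one entry $2$ and at least one entry $4$.

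### Conventions and two known facts

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and $\Phi$ denotes the Frattini subgroup. Both halves of a Beauville signature are hyperbolic [BCG, Proposition 3.2], that is,
$$1/n_1+1/n_2+1/n_3<1,\qquad 1/n_4+1/n_5+1/n_6<1.$$

**Lemma 1** ([FJ, Lemma 4.2], [SV]). *Suppose an epimorphism of finite groups $\tilde G\to G$ maps two generating triples to a Beauville structure and preserves the orders in the first triple. Then the two triples form a Beauville structure on $\tilde G$.*

*Proof.* A non-trivial power of a member of the first triple remains non-trivial in $G$. So a forbidden conjugacy in $\tilde G$ would give one in $G$. ∎

## 2. A universal group

Let $F$ be the free pro-$p$ group on $X,Y$, and let $A,B$ be another pair of generators. Put
$$(w_1,\dots,w_6)=\bigl(X,\,Y,\,(XY)^{-1},\,A,\,B,\,(AB)^{-1}\bigr).$$
No $w_i$ lies in $\Phi(F)$. For a tuple $\mathbf m=(m_1,\dots,m_6)$ of powers of $p$, all greater than $1$, define the pro-$p$ group
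$$U(\mathbf m)=\langle X,Y\mid w_1^{m_1},\dots,w_6^{m_6}\rangle .$$

Suppose a finite $p$-group $G$ has a Beauville structure $(x,y,z;a,b,c)$ of signature $\sigma$. Then $G$ is not cyclic, since otherwise each triple would contain a generator of $G$. So the map $F\to G$ given by $X\mapsto x$, $Y\mapsto y$ induces an isomorphism of Frattini quotients. Consequently any preimages $A,B$ of $a,b$ generate $F$. With such a choice, $U(\sigma)$ maps onto $G$.

**Lemma 2.**

(a) *If $N$ is an open normal subgroup of $U(\sigma)$ contained in the kernel of $U(\sigma)\to G$, then $U(\sigma)/N$, with the images of the $w_i$, is an unramified lift.*

(b) *If $U(\sigma)$ is infinite, there is an unramified tower with $|G_n|=p^n|G|$.*

(c) *If $U(\sigma)$ is finite, its Beauville structure has no proper unramified lift to a $p$-group.*

*Proof.* (a) The order of $w_i$ in $U(\sigma)/N$ divides $n_i$, and its order in $G$ is $n_i$. Apply Lemma 1.

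(b) In an infinite pro-$p$ group, each open normal subgroup contains another one with index $p$. Apply (a).

(c) Let $Q\to U(\sigma)$ be such a lift. After passing to a quotient of $Q$, we may assume that the kernel $Z$ has order $p$. It is then central. Map $F$ onto $Q$ using the first triple of $Q$. The image of $w_i$ differs from the $i$-th member of the structure on $Q$ by an element of $Z$, so its $n_i$-th power is trivial. Thus $Q$ is a quotient of $U(\sigma)$, contradicting $|Q|>|U(\sigma)|$. ∎

The first criterion for infiniteness is an instance of the $p$-deficiency argument of Schlage-Puchta [S].

**Lemma 3.** *If $\sum 1/m_i\le1$, then $U(\mathbf m)$ is infinite.*

*Proof.* Suppose $U(\mathbf m)=F/R$ has finite order $N$. By Schreier's formula, $R/\Phi(R)$ has dimension $N+1$. It is spanned by the conjugates of the $w_i^{m_i}$.

If $w_i$ has order less than $m_i$ modulo $R$, then $w_i^{m_i}\in\Phi(R)$. Otherwise $w_i^{m_i}$ has at most $N/m_i$ conjugates modulo $\Phi(R)$, because $w_i$ centralizes it. Hence $N+1\le N\sum1/m_i\le N$, which is absurd. ∎

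Lemmas 2 and 3 prove case 4 of Theorem A.

Lemma 3 also gives the last assertion of Theorem A. By hyperbolicity, it applies to $\mathbf m=(n_1,n_2,n_3,q,q,q)$ for a sufficiently large power $q\ge\max n_i$ of $p$. So $U(\mathbf m)$ is infinite and maps onto $G$. Choose open normal subgroups $N_1>N_2>\cdots$ properly contained in the kernel, with $N_1$ meeting the six finite groups $\langle w_i\rangle$ trivially. All the quotients $U(\mathbf m)/N_r$ have the same signature, with first half $(n_1,n_2,n_3)$. By Lemma 1 they form the required tower.

## 3. Theorem A for odd primes

Lemma 3 does not cover the signature $(5,5,5;5,5,5)$ of Beauville's original surface. Neither does the usual Golod–Shafarevich inequality (see [E]), because $1-2t+6t^5>0$ on $(0,1)$. We follow the standard proof of that inequality, and gain a factor $1+t+\dots+t^{p-1}$ because our relators are powers of generators.

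Let $U=U(\mathbf m)$, let $\Lambda=\mathbb F_p[[U]]$, and let $I$ be the augmentation ideal of $\Lambda$. Let $D_k=U\cap(1+I^k)$ be the Zassenhaus filtration. Thus $D_2=\Phi(U)$, the factors $D_k/D_{k+1}$ are central and elementary abelian, and the $D_k$ form a base of neighbourhoods of $1$. Put
$$d_k=\dim D_k/D_{k+1},\qquad \mathcal H(t)=\sum_{n\ge0}\dim(I^n/I^{n+1})\,t^n .$$

We use the theorem of Jennings and Quillen [Q] in the following form. Choose elements $g_j$ representing bases of all the $D_k/D_{k+1}$, in any fixed order, and give $g_j$ the corresponding weight $k$. Then the ordered monomials $\prod(g_j-1)^{\varepsilon_j}$ with $0\le\varepsilon_j<p$ and total weight $n$ form a basis of $I^n/I^{n+1}$. In particular,
$$\mathcal H(t)=\prod_{k\ge1}\bigl(1+t^k+\dots+t^{(p-1)k}\bigr)^{d_k}.\tag{1}$$

**Proposition 4.** *If $0<t<1$ and $\mathcal H(t)<\infty$, then*
$$\mathcal H(t)\left(1-2t+\frac{\sum_{i=1}^6t^{m_i}}{1+t+\dots+t^{p-1}}\right)\ge1 .$$

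*Proof.* Put $u_i=w_i-1$ and $b_n=\dim\Lambda/I^n$. Let $e_n$ be the sum of the coefficients of degree less than $n$ in $\mathcal H(t)/(1+t+\dots+t^{p-1})$. For $n\le0$ put $I^n=\Lambda$, so that $b_n=e_n=0$.

The image of $w_i$ in $U$ is not in $D_2$. So we may take it as one of the $g_j$ and place it last. Every monomial involving it then lies in $\Lambda u_i$. Counting the other monomials gives
$$\dim\Lambda/(\Lambda u_i+I^n)\le e_n.\tag{2}$$

Let $J$ be the augmentation ideal of $\mathbb F_p[[F]]$. It is a free left module on $X-1$ and $Y-1$. The kernel $\mathfrak r$ of $\mathbb F_p[[F]]\to\Lambda$ is the closed ideal generated by the elements $w_i^{m_i}-1=u_i^{m_i}$. For $n\ge1$ we have a surjection of left $\Lambda$-modules
$$M_n:=J/(\mathfrak rJ+J^n)\;\cong\;(\Lambda/I^{n-1})^2\;\longrightarrow\; J/(\mathfrak r+J^n)=I/I^n .$$
Its kernel is generated as a left module by the classes of the $u_i^{m_i}$.

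The map $\Lambda\to M_n$, $\lambda\mapsto\lambda u_i^{m_i}$, kills $I^{n-m_i}$. It also kills $\Lambda u_i$, because $u_i\cdot u_i^{m_i}=u_i^{m_i}\cdot u_i\in\mathfrak rJ$. By (2), its image has dimension at most $e_{n-m_i}$. Therefore
$$b_n-2b_{n-1}+\sum_ie_{n-m_i}\ge1\qquad(n\ge1).$$
Multiply by $(1-t)t^{n-1}$ and sum over $n$. The result follows from
$$(1-t)\sum_{n\ge1} b_nt^{n-1}=\mathcal H(t),\qquad (1-t)\sum_{n\ge1} e_nt^{n-1}=\frac{\mathcal H(t)}{1+t+\dots+t^{p-1}}.\qquad ∎$$

**Proof of Theorem A in cases 1 and 2.** Take $\mathbf m=\sigma$ and $t=2/3$. The bracket in Proposition 4 is negative exactly when
$$\sum_i(2/3)^{n_i}<1-(2/3)^p .$$
In case 1 the left side is at most $192/243$ and the right side is at least $211/243$. In case 2,
$$\sum_i(2/3)^{n_i}\le2(2/3)^3+4(2/3)^9=\frac{13712}{19683}<\frac{13851}{19683}=1-(2/3)^3 .$$
So in both cases $\mathcal H(2/3)=\infty$. Hence $U=U(\sigma)$ is infinite, and Lemma 2(b) gives the tower.

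It remains to count lifts. By (1), $\sum d_k(2/3)^k=\infty$. Put $s_k=\log_p|U:D_k|=d_1+\dots+d_{k-1}$, so that $s_k\to\infty$. If $d_k<s_k/3$ for all large $k$, then $s_k$ and $d_k$ are $O((4/3)^k)$, and the series would converge. So $d_k\ge s_k/3$ for infinitely many $k$.

Take such a $k$, large enough that $D_k\le\ker(U\to G)$. Put $r=\lfloor d_k/2\rfloor$ and $n=s_k+r$. Then $n\le7r+3$. There are at least $p^{r(d_k-r)}\ge p^{r^2}$ subgroups $N$ with $D_{k+1}\le N\le D_k$ and $|D_k:N|=p^r$. Each is normal in $U$, and by Lemma 2(a) gives an unramified lift of order $p^n$.

Since $U$ has two generators, any given group of order $p^n$ occurs for at most $p^{2n}$ of these $N$. We obtain at least $p^{r^2-2n}$ isomorphism classes. Finally,
$$r^2-2n\ge\frac{(n-3)^2}{49}-2n\ge\frac{n^2}{50}$$
for large $n$. ∎

## 4. Theorem A for $p=2$

**Lemma 5.** *Let $V\neq0$ be a finite-dimensional vector space over a finite extension of $\mathbb Q_2$. Let $\rho:F\to \mathrm{GL}(V)$ be a continuous homomorphism with finite image. Suppose that, for each $i$, we have $\rho(w_i)^{n_i}=1$ and $1$ is not an eigenvalue of $\rho(w_i)$. Then $U(\sigma)$ is infinite.*

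*Proof.* Choose an invariant lattice $L$ and a non-zero $v\in L$. Let $X$ act on $V$ by $u\mapsto\rho(X)u$, and $Y$ by $u\mapsto\rho(Y)u+v$. These maps lie in the pro-$2$ group $L\rtimes\rho(F)$, so they define an affine action of $F$.

Each $w_i$ has a unique fixed point, so it acts with the same order as $\rho(w_i)$. Hence the action factors through $U(\sigma)$. A finite group of affine maps in characteristic zero has a common fixed point. But the only fixed point of $X$ is $0$, and $Y$ moves it. ∎

**Lemma 6.** *Let $(x,y,z;a,b,c)$ be a Beauville structure on a $2$-group $G$ with $x^2=1$. Suppose $a=xh$, where $h$ is a word in $y$ and $y^x$ of total exponent sum $e\equiv2\pmod4$. Then $a^2\ne1$.*

*Proof.* Suppose $a^2=1$. Put $y_1=y^x$ and $H=\langle y,y_1\rangle$. Then $H=\langle y\rangle\Phi(G)$ has index $2$ in $G$, and $x$ interchanges $y$ and $y_1$.

Let $K=[H',H]\Phi(H')$. The group $H'/K$ is generated by $[y,y_1]$ and has order at most $2$, so it is central in $G/K$. Also, squares in $H/K$ are central in $H/K$. If $h\equiv y^ry_1^s \pmod{H'}$ with $r+s=e$, then
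$$1=a^2=h^xh\equiv y_1^ry^sy^ry_1^s\equiv y^ey_1^e\pmod K .$$
Put $v=y^{e/2}y_1^{e/2}$. Since $e/2$ is odd, we have $H=\langle y,v\rangle$ and $v^2\equiv[y,y_1]\pmod K$.

It follows that $v^2$ generates $W=H'/\Phi(H')$ as a module over the abelian group $H/H'$. The element $v$ fixes this generator, so it acts trivially on $W$. Then $[v^2,y]=[v,y]^v[v,y]\in\Phi(H')$, so $y$ fixes the generator too. Therefore $H'=\langle v^2\rangle$. In particular, $\langle v\rangle$ is normal in $H$ and $\Phi(H)=\langle y^2\rangle H'$.

For odd $j$, the map $g\mapsto[y^j,g]$ is an endomorphism of $\langle v\rangle$. Its image is a normal subgroup of $H$ modulo which the generators $y^j$ and $v$ commute, so the image is $H'$. Thus $y^jH'$ consists of conjugates of $y^j$. Hence every element of $y\Phi(H)\cup y_1\Phi(H)$ is conjugate in $G$ to a power of $y$.

This set contains $H\setminus\Phi(G)=y\Phi(G)$, because $\Phi(H)$ and $yy_1\Phi(H)$ lie in $\Phi(G)$. But every generating triple meets each of the three non-trivial cosets of $\Phi(G)$. So one of $a,b,c$ is conjugate to a non-trivial power of $y$, a contradiction. ∎

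**Proof of Theorem A in case 3.** By Lemma 2(b), it suffices to find $\rho$ as in Lemma 5.

Suppose first that all $n_i\ge4$. Map $F$ onto the quaternion group $Q_8$ in its faithful two-dimensional representation. Each $w_i$ lies outside $\Phi(F)$, so $\rho(w_i)$ has order $4$ and eigenvalues $\pm\sqrt{-1}$. Lemma 5 applies.

Otherwise, after interchanging and cyclically permuting the triples, we may assume that $x^2=1$ and $a\in x\Phi(G)$. Each of $y,z,b,c$ generates $G$ together with $x$. If one of them were an involution, $G$ would be dihedral, possibly of order $4$. Both triples would then contain a generator of the same cyclic subgroup of index $2$, which is impossible. So $y,z,b,c$ have order at least $4$.

Write $a=xh$, with $h$ a word in $y,y^x$ of total exponent sum $e$. Choose $A$ to be the corresponding word in $X,Y$, and choose $B$ to be any word lifting $b$. The exponent sum of $Y$ in $A$ is $e$, which is even. Its exponent sums in $w_2,w_3,w_5,w_6$ are odd.

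* If $4\mid e$, take $\rho(X)=-1$ and $\rho(Y)=\sqrt{-1}$. Then $\rho(w_1)=\rho(w_4)=-1$, and the other four $\rho(w_i)$ have order $4$.
* If $e\equiv2\pmod 4$, Lemma 6 shows that $\sigma$ has exactly one entry $2$. By hypothesis the other entries are then at least $8$. Take $\rho(X)=-1$, and let $\rho(Y)$ be a primitive eighth root of unity. Then $\rho(w_4)$ has order $4$, and $\rho(w_2),\rho(w_3),\rho(w_5),\rho(w_6)$ have order $8$.

In both cases Lemma 5 applies. This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

Let $p=3$ and $\sigma=(3,3,3^j;3,3,3^k)$ with $j,k\ge2$. Define $U=U(\sigma)$ using the generators
$$A=X[Y,X],\qquad B=(Y[X,Y])^{-1}.$$
Let $x,y,z,a,b,c$ denote the images of the $w_i$ in $U$ or in a quotient of $U$. Beauville structures obtained by altering two generators of order $3$ by Frattini elements also appear in [FG, GU]. The new point here is that the six power relations already define a finite pro-$3$ group.

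We show that $U$ is finite and that $(x,y,z;a,b,c)$ is a Beauville structure of signature $\sigma$. Lemma 2(c) then proves the theorem.

**Step 1: every finite quotient $Q$ of $U$ is metabelian.** Put $\kappa=[x,y]$ and $q=\kappa^{-1}=y^{-1}y^x$. Since $x^3=1$, we have $q\,q^xq^{x^2}=1$, and so
$$1=a^3=(xq)^3=q^{x^2}q^xq=[q^x,q].$$
Thus $\kappa$ commutes with $\kappa^x$. Symmetrically, $\kappa\,\kappa^y\kappa^{y^2}=1$, and $b^3=1$ shows that $\kappa$ commutes with $\kappa^y$.

Let $E=C_3\times C_3$, with generators again called $x,y$. For $g\in E$ put $N_g=1+g+g^2\in\mathbb Z[E]$. Then $M=Q'/Q''$ is a $\mathbb Z[E]$-module generated by $\kappa$ and annihilated by $N_x$ and $N_y$.

Suppose $Q''\neq1$. Passing to a quotient, assume that $Q''$ has order $3$, and hence is central. The commutator induces a non-zero $E$-invariant alternating form $\beta:M\times M\to\mathbb F_3$. Put $f(g)=\beta(\kappa,\kappa g)$ for $g\in E$. Then $f(g^{-1})=-f(g)$ and $f(1)=f(x)=f(y)=0$. The relations $\kappa yN_x=0$ and $\kappa xN_y=0$ give
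$$f(xy)+f(x^{-1}y)=0,\qquad f(xy)+f(xy^{-1})=0 .$$
Adding these gives $2f(xy)=0$. So $f$ vanishes identically, and therefore so does $\beta$. This is a contradiction.

**Step 2: $U$ is finite.** Keep the notation of Step 1, so that now $M=Q'$. Let $n=3^{\max(j,k)}$ and let $g\in\{xy,ab\}$. Then $g^n=1$ and $Q=\langle x,g\rangle$, so $[x,g]$ generates the module $M$. In additive notation,
$$0=[x,g^n]=[x,g]\,(1+g+\dots+g^{n-1}).$$
Since $ab$ acts on $M$ as $xy^{-1}$, both $(n/3)N_{xy}$ and $(n/3)N_{xy^{-1}}$ annihilate $M$. In $\mathbb Z[E]$ we have
$$N_x+N_y+N_{xy}+N_{xy^{-1}}=3+N_xN_y .$$
Hence $nM=0$. As a group, $M$ is generated by $\kappa,\kappa x,\kappa y,\kappa xy$, so $|Q|\le9n^4$. This holds for all finite quotients $Q$, so $U$ is finite.

**Step 3: the signature is $\sigma$.** Let $\omega$ be a primitive cube root of unity. Consider the two $3$-groups of affine maps
$$P_1:\quad X:u\mapsto\omega u,\quad Y:u\mapsto\omega u+1\qquad\text{on }\mathbb Z[\omega]/(3^k),$$
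$$P_2:\quad X:u\mapsto\omega u,\quad Y:u\mapsto\omega^2u+1\qquad\text{on }\mathbb Z[\omega]/(3^j).$$
An affine map with linear part $\omega^{\pm1}$ has order $3$. This applies to every $w_i$ except $w_6$ in $P_1$ and $w_3$ in $P_2$. These two are translations, and reduction modulo $1-\omega$ shows that they are translations by units. So they have orders $3^k$ and $3^j$ respectively. Thus $P_1$ and $P_2$ are quotients of $U$, and the orders of the six elements in $U$ are given by $\sigma$.

**Step 4: the Beauville condition.** It suffices to compare the subgroups of order $3$ in the six cyclic groups. The elements $z^{3^{j-1}}$ and $c^{3^{k-1}}$ lie in $\Phi(U)$, whereas $x,y,a,b$ do not. In $P_1$ the first of these two elements is trivial and the second is not, so they generate non-conjugate subgroups.

Modulo $\Phi(U)$, the elements $x,y$ are independent, $a\equiv x$ and $b^{-1}\equiv y$. So it remains to show that $a$ is not conjugate to $x$, and that $b^{-1}$ is not conjugate to $y$.

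Send $X$ to $\operatorname{diag}(\omega,1,1)$ and $Y$ to the permutation matrix of a $3$-cycle. These generate $C_3\wr C_3$, which has exponent $9$. The image of $A$ is diagonal with eigenvalues $\omega^2,\omega^2,1$. The image of $B^{-1}$ is a $3$-cycle times a diagonal matrix of determinant $1$, so it has order $3$. We have therefore defined a representation of $U$, in which $x$ and $a$ have different eigenvalues.

Interchanging $X$ and $Y$ interchanges $A$ and $B^{-1}$, so the same argument separates $y$ from $b^{-1}$. ∎

## 6. Proof of Theorem C

We use Hurwitz's bound $|G|\le84(g-1)$ for a group acting faithfully on a curve of genus $g\ge2$, together with three published results.

* Both curves of a Beauville surface are non-hyperelliptic and have genus at least $6$ [FGJ].
* The proportion $P$ of pairs in $T^2$ that generate the non-abelian finite simple group $T$ satisfies $P\ge53/90$ [MQR].
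* The number $k(T)$ of conjugacy classes of $T$ satisfies $k(T)\le|T|^{0.41}$ [FuG, Proposition 5.3].

Fix one of the two triples. Let $\Delta$ be the triangle group whose periods are the orders in this triple, and let $K$ be the kernel of the natural epimorphism $\Delta\to G$. Then $K$ is the fundamental group of the corresponding curve $C$, of genus $g\ge6$.

**Proposition 7.** *There is an epimorphism $f:K\to T$ whose kernel has normalizer exactly $K$ in $\Delta$.*

*Proof.* We bound the number of all epimorphisms from below, and the number of unsuitable ones from above.

*Lower bound.* We use Frobenius's character method. In $\mathbb C[T]$, let $\gamma$ be the sum of $[u,v]$ over all pairs $(u,v)$, and let $\nu$ be the same sum over generating pairs. Both elements are central.

By Frobenius's formula, $\gamma$ acts on the irreducible representation with character $\chi$ as the scalar $(|T|/\chi(1))^2$. The element $\nu$ has real coefficients and is invariant under inversion, so it acts as a real scalar $\nu_\chi$. For the trivial character this scalar is $P|T|^2$.

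The coefficient of $1$ in $\nu^2\gamma^{g-2}$ counts the solutions of $\prod_{i=1}^g[u_i,v_i]=1$ in which each of the first two pairs generates $T$. Hence
$$|\operatorname{Epi}(K,T)|\ \ge\ \frac1{|T|}\sum_\chi\chi(1)^2\,\nu_\chi^2\left(\frac{|T|}{\chi(1)}\right)^{2g-4}\ \ge\ P^2|T|^{2g-1}.\tag{3}$$
The last step keeps only the trivial character, since all terms are non-negative.

*Two estimates in $\operatorname{Aut}T$.* The group $\operatorname{Aut}T$ acts freely on generating pairs, so $|\operatorname{Out}T|\le P|T|$.

Next, identify $T$ with $\operatorname{Inn}T$, and let $S$ be the set of elements of square $1$ in a given coset of $T$ in $\operatorname{Aut}T$. We use the Brauer–Fowler argument. For $s,s'\in S$, the element $t=ss'$ lies in $T$ and is inverted by $s$. For a given $t$, at most $|C_T(t)|$ elements of the coset invert $t$. So $|S|^2\le\sum_t|C_T(t)|=k(T)|T|$, and
$$|S|\le|T|^{0.705}.\tag{4}$$

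*Upper bound.* Call an epimorphism $f$ *bad* if the normalizer of $\ker f$ is larger than $K$. In that case $\ker f$ is normal in the preimage $L\le\Delta$ of some subgroup of $G$ of prime order $\ell$. Conjugation on $K/\ker f\cong T$ extends $f$ to a homomorphism $L\to\operatorname{Aut}T$.

Fix $L$. It is a Fuchsian group of some genus $h$ with $r$ periods, all equal to $\ell$, where
$$2g-2=\ell(2h-2)+r(\ell-1).$$
It is generated by $2h$ hyperbolic elements and $\max(r-1,0)$ elements of order $\ell$.

The induced map $L\to\operatorname{Out}T$ factors through the cyclic group $L/K$, so there are at most $|\operatorname{Out}T|$ choices for it. Once it is fixed, each generator of $L$ must map into a prescribed coset of $T$. We count the remaining choices in three cases.

* If $r=0$, then $2h\le g+1$. There are at most $|T|^{g+1}$ choices.
* If $r>0$ and $\ell$ is odd, then $(\ell-1)(2h-2+r)=2g-2h$, so $2h+r-1\le g+1$. Again there are at most $|T|^{g+1}$ choices.
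* If $r>0$ and $\ell=2$, then $r=2g+2-4h$, and $h\ge1$ because $C$ is not hyperelliptic. By (4), the number of choices is at most
$$|T|^{2h+0.705(r-1)}=|T|^{1.41g+0.705-0.82h}\le|T|^{1.41g-0.115}.$$

Since $g\ge6$, the last bound covers all three cases. There are at most $|G|\le84(g-1)$ choices of $L$. So the number of bad epimorphisms is at most
$$84(g-1)\,P\,|T|^{1.41g+0.885}.$$

As $84/P<143$ and $|T|\ge60$, this is smaller than the bound in (3) provided that
$$143(g-1)<60^{\,0.59g-1.885}.$$
For $g=6$ this holds because $715<60^{13/8}<60^{1.655}$. Increasing $g$ by one multiplies the left side by at most $6/5$ and the right side by more than $7$. So it holds for all $g\ge6$, and some epimorphism is not bad. ∎

**Proof of Theorem C.** Take $f$ as in Proposition 7. Its kernel has $|G|$ distinct conjugates in $\Delta$. Each is normal in $K$ with quotient $T$. Since $T$ is non-abelian simple, their intersection $N$ satisfies $K/N\cong T^{|G|}$.

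Compose the Kaloujnine–Krasner embedding $\Delta\to K\wr G$ with the map $K\wr G\to T\wr G$ induced by $f$. The result is a homomorphism $\Delta\to T\wr G$ that lifts $\Delta\to G$ and has kernel $N$. Since $|\Delta/N|=|T|^{|G|}|G|$, it is surjective.

The images of the standard generators of $\Delta$ form a generating triple of $T\wr G$ that lifts the given triple. Their orders divide the periods of $\Delta$, which are the orders of their images in $G$. So the orders are unchanged.

Apply this construction to each of the two triples. By Lemma 1, the two lifted triples form a Beauville structure on $T\wr G$, with the original signature. Iterating gives an unramified tower. ∎

## References

[BCG] I. Bauer, F. Catanese, F. Grunewald, *Beauville surfaces without real structures*, in Geometric Methods in Algebra and Number Theory, Progr. Math. 235, Birkhäuser, 2005.

[E] M. Ershov, *Golod–Shafarevich groups: a survey*, arXiv:1206.0490.

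[FG] G. A. Fernández-Alcober, Ş. Gül, *Beauville structures in finite $p$-groups*, arXiv:1507.02942.

[FGJ] Y. Fuertes, G. González-Diez, A. Jaikin-Zapirain, *On Beauville surfaces*, Groups Geom. Dyn. 5 (2011), 107–119.

[FGV] G. A. Fernández-Alcober, Ş. Gül, M. Vannacci, *On the asymptotic behaviour of the number of Beauville and non-Beauville $p$-groups*, arXiv:1810.10986.

[FJ] Y. Fuertes, G. A. Jones, *Beauville surfaces and finite groups*, arXiv:0910.5489.

[FuG] J. Fulman, R. Guralnick, *Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements*, arXiv:0902.2238.

[G] Ş. Gül, *Beauville structures in $p$-central quotients*, arXiv:1604.06031.

[GU] Ş. Gül, J. Uria-Albizuri, *Grigorchuk–Gupta–Sidki groups as a source for Beauville surfaces*, arXiv:1803.04879.

[MQR] N. E. Menezes, M. Quick, C. M. Roney-Dougal, *The probability of generating a finite simple group*, Israel J. Math. 198 (2013), 371–392.

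[Q] D. Quillen, *On the associated graded ring of a group ring*, J. Algebra 10 (1968), 411–418.

[S] J.-C. Schlage-Puchta, *A $p$-group with positive rank gradient*, arXiv:1105.1631.

[SV] J. Stix, A. Vdovina, *Series of $p$-groups with Beauville structure*, arXiv:1405.3872.
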